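\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\def\Z{{\mathbb Z}}
\def\lam{\lambda}
\DeclareMathOperator{\sh}{sh}

\begin{document}

\title[Smallest leaves for packings]{Smallest leaves for packings of strength three and higher}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D(n,k,t)$ be the largest number of $k$-subsets of an $n$-set with no two sharing $t$ points. For every $k$ and all large $n$, we determine $D(n,k,3)$ up to a periodic term which is bounded by an absolute constant and which vanishes outside a specified family of congruence classes. In particular, $D(n,k,3)$ is eventually a quasi-polynomial in $n$. The formula has an exceptional case. For infinitely many $k$, beginning with $k=12$, there are classes of $n$ in which $D(n,k,3)$ is less than $\frac nk D(n-1,k-1,2)$ by $\frac{n}{k(k+1)}+O(1)$. For arbitrary $t$, we prove that the size of a smallest leave has an asymptotic formula in every congruence class, and we evaluate its coefficient in most classes.
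\end{abstract}

\maketitle

\section{Introduction}

Fix integers $n\ge k>t\ge 2$. A $t$-$(n,k,1)$ \emph{packing} is a family of $k$-subsets, or \emph{blocks}, of a set of $n$ \emph{points}, in which no two blocks have $t$ points in common. The largest possible number of blocks is the \emph{packing number} $D(n,k,t)$. It is also the largest size $A(n,2(k-t+1),k)$ of a binary code of length $n$, distance $2(k-t+1)$ and constant weight $k$. Counting the blocks through each point gives Johnson's inequality \cite{Johnson},
\begin{equation}\label{johnson}
D(n,k,t)\le\left\lfloor \frac nk\,D(n-1,k-1,t-1)\right\rfloor .
\end{equation}

A \emph{$t$-graph} $L$ is a set of $t$-sets, called edges; repeated edges are not allowed. The \emph{degree} $\deg_L(S)$ is the number of edges containing $S$, and the degrees of $(t-1)$-sets are called \emph{codegrees}. The \emph{link} of $S$ consists of the sets $e\setminus S$ with $S\subseteq e\in L$. The $t$-sets lying in no block of a packing form its \emph{leave} $L$, which satisfies
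\begin{equation}\label{adm}
\deg_L(S)\equiv\binom{n-i}{t-i}\quad \text{modulo }\binom{k-i}{t-i}\qquad\text{for } |S|=i<t .
\end{equation}
We call any $t$-graph on $n$ points \emph{admissible} if it satisfies (\ref{adm}). A packing with leave $L$ has
\[
b(L):=\left(\binom nt-|L|\right)\Big/\binom kt
\]
blocks, so the packing problem asks for the size of a smallest leave.

R\"odl \cite{Rodl} showed that, for fixed $k$ and $t$, there is a leave of size $o(n^t)$. Keevash \cite{Keevash} proved that for large $n$ the empty leave occurs whenever it is admissible. Glock, K\"uhn, Lo and Osthus \cite{GKLO} showed that a leave with bounded codegrees always exists.

For $t=2$, Caro and Yuster \cite{CY} found $D(n,k,2)$ for each $k$ and all large $n$. Smallest admissible graphs are easy to describe, and one can go on to ask which of them are leaves, as Chang, Dukes and Feng \cite{CDF} did for $k=4$. For $t\ge3$, even the size of a smallest admissible $t$-graph is hard to find, since the links of different points have to fit together.

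Consider $t=3$. Define $d$, $r$, $J$ and $\rho$ by
\begin{equation}\label{params}
d=k-2,\qquad r\equiv n-2 \pmod d,\qquad (n-1)\left\lfloor\frac{n-2}{d}\right\rfloor=(k-1)J+\rho,
\end{equation}
where $0\le r<d$ and $0\le\rho\le d$. Iterating (\ref{johnson}) gives $D(n,k,3)\le\lfloor nJ/k\rfloor$. The case $k=4$ is completely solved, the last class having been settled by Ji \cite{Ji} and by Bao and Ji \cite{BJ}. For general $k$, the closest work to ours is that of Javadi, Poorhadi and Fallah \cite{JPF}. For large $n$, they determined $D(n,k,3)$ when $r>0$. When $r=0$, they gave upper and lower bounds which differ by a constant depending on $k$ in most cases, and by a term linear in $n$ in the remaining case.

In this paper we close the linear gap and reduce all the other gaps to an absolute constant. Say that $(n,k)$ is \emph{exceptional} if $6\mid k$, $r=0$ and $\rho=2$, and put
\begin{equation}\label{U}
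U(n,k)=\begin{cases}
\left\lfloor \frac{n(J-1)}{k}-\frac{n}{k(k+1)}\right\rfloor & \text{if $(n,k)$ is exceptional,}\\[4pt]
\left\lfloor \frac{n(J-1)}{k}\right\rfloor & \text{in the other cases with $r=0$, $\rho>0$,}\\[4pt]
\left\lfloor \frac{nJ}{k}\right\rfloor-1 & \text{if $r>0$, $\rho=0$ and $nJ\equiv1\pmod k$,}\\[4pt]
\left\lfloor \frac{nJ}{k}\right\rfloor & \text{otherwise.}
\end{cases}
\end{equation}
Our main result, Theorem~\ref{main}, gives an absolute constant $C$ such that
\[
U(n,k)-C\le D(n,k,3)\le U(n,k)
\]
for every $k\ge4$ and all $n\ge n_0(k)$. The difference $U(n,k)-D(n,k,3)$ is periodic in this range, and it is zero unless $r=0$ and $\rho<C$. The term $n/(k(k+1))$ in the exceptional case is not detected by (\ref{johnson}), even when the exact value of $D(n-1,k-1,2)$ is used.

As in \cite{CY,JPF}, our lower bounds come from constructing a leave and then decomposing its complement. Section~\ref{background} lists the results we quote, and Section~\ref{codegrees} constructs hypergraphs with prescribed codegrees. In Section~\ref{local} we treat all strengths $t$ and show that a smallest leave has $(\gamma+o(1))\binom nj$ edges, where $j$ and $\gamma$ depend only on the class of $n$ modulo $k!$. We then return to $t=3$. Section~\ref{regular} constructs $3$-graphs in which every link is as small as possible. Section~\ref{exceptional} shows that these do not exist in the exceptional case, and finds the best substitute. Section~\ref{constant} deals with the constant term. The last section completes the proof and gives the exact value of $D(n,6,3)$ for large $n$, using a small example from the appendix.

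\section{Background}\label{background}

\subsection{Decompositions of dense hypergraphs}

We quote three consequences of the work of Glock, K\"uhn, Lo and Osthus. The first also follows from \cite{Keevash}.

\begin{lemma}[{\cite[Theorem 1.4]{GKLO}}]\label{leave}
Given $k>t$, there is $c>0$ such that, for large $n$, every admissible $t$-graph on $n$ points with codegrees at most $cn$ is the leave of a $t$-$(n,k,1)$ packing.
\end{lemma}

For a $j$-graph $F$, let $g_i(F)$ be the greatest common divisor of the degrees of its $i$-sets. Thus $g_0(F)=|F|$.

\begin{lemma}[{\cite[Theorems 1.6 and 1.1]{GKLO}}]\label{designs}
\textup{(a)} Let $\mathcal K$ be a finite family of nonempty $j$-graphs. If $n$ is large and $\gcd\{g_i(F):F\in\mathcal K\}$ divides $\binom{n-i}{j-i}$ for $0\le i<j$, then the complete $j$-graph on $n$ points decomposes into copies of members of $\mathcal K$.

\textup{(b)} Fix $s\ge2$ and $\lam\ge1$. For all large $N\equiv s-2\pmod{s!}$, there is an $s$-graph on $N$ points with all codegrees equal to $\lam$.
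\end{lemma}

For a $t$-graph $T$, let $\partial T$ be the $(t-1)$-multigraph in which $e$ has multiplicity $\deg_T(e)$. We write $M(e)$ for the multiplicity of $e$ in a $(t-1)$-multigraph $M$, and count degrees with multiplicity. Call $M$ \emph{divisible} if $t-i$ divides the degree of every $i$-set, for $0\le i<t-1$. Each $\partial T$ is divisible. For $t=3$, divisibility means that the degrees are even and the number of edges is a multiple of three.

\begin{lemma}[\cite{GKLO}]\label{avoid}
Given $t\ge3$, there are $c_0,C_0>0$ such that the following hold for large $N$. Let $G$ be a $(t-1)$-graph on $N$ points whose complement has codegrees at most $c_0N$.

\textup{(a)} $G$ can be made divisible by deleting a subgraph with codegrees at most $C_0$.

\textup{(b)} If $G$ is divisible and $F$ is a $t$-graph with codegrees at most $c_0N$, then $G=\partial T$ for some $t$-graph $T$ disjoint from $F$.
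\end{lemma}

Part (a) follows from \cite[Theorem 1.2]{GKLO}. Part (b) is \cite[Theorem 4.7]{GKLO}, applied to the complete complex with $F$ and the complement of $G$ removed. That complex is a supercomplex by Example 4.9 and Proposition 5.9 of the same paper.

\subsection{Simple group divisible designs}

A \emph{simple GDD} of type $g^u$ and index $\lam$ is a $3$-graph on $u$ disjoint groups of size $g$ in which pairs inside a group have codegree $0$ and all other pairs have codegree $\lam$. The case $g=1$ of the following result is due to Dehon \cite{Dehon}.

\begin{lemma}[Niu, Cao and Javadi, \cite{NCJ}]\label{gdd}
Let $u\ge3$ and $1\le\lam\le g(u-2)$. A simple GDD of type $g^u$ and index $\lam$ exists if and only if $2\mid\lam g(u-1)$ and $6\mid\lam g^2u(u-1)$.
\end{lemma}

\subsection{Sequences and transversals}

The existence of Rosa sequences and hooked Rosa sequences gives the next lemma; see also \cite{hcd}.

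\begin{lemma}[Rosa, \cite{Rosa}]\label{rosa}
For $s\ge2$, the set $\{1,\dots,2s+2\}\setminus\{s+1\}$ contains disjoint pairs $\{a_i,b_i\}$ with $b_i-a_i=i$ for $i=1,\dots,s$, such that $2s+1$ and $2s+2$ are not both used.
\end{lemma}

For each $u\ge3$ there is a latin square of order $u$ with three disjoint transversals. For $u\ne6$, take a square with an orthogonal mate; for $u=6$, there is a square with four disjoint transversals \cite{Wanless}. After permuting columns and symbols, we have an idempotent square with two disjoint transversals that avoid the diagonal.

We also use a theorem of Haxell \cite{Haxell}: if the vertices of a graph of maximum degree $\Delta\ge1$ are partitioned into classes of size at least $2\Delta$, then some independent set meets every class.

\section{Prescribed codegrees}\label{codegrees}

Here we write certain multigraphs as $\partial T$, where it is essential that $T$ has no repeated edges. The first lemma uses Lemma~\ref{avoid}(b) repeatedly, in the way that designs of higher index are obtained in \cite{GKLO}. Put $x_+=\max(x,0)$.

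\begin{lemma}\label{sparse}
Given $t\ge3$, there is $c>0$ such that the following holds for large $N$ and all integers $\lam$ with $1\le\lam\le cN$. Let $M$ be a divisible $(t-1)$-multigraph on $N$ points such that, for each $(t-2)$-set $S$,
\[
\sum_{e\supset S}(\lam-M(e))_+\le c\lam N\qquad\text{and}\qquad\sum_{e\supset S}(M(e)-\lam)_+\le cN .
\]
Then $M=\partial T$ for some $t$-graph $T$.
\end{lemma}

\begin{proof}
Implied constants depend only on $t$, and $c$ is small. Form $(t-1)$-graphs $G_1,\dots,G_\lam$ by placing each $e$ in $\min(M(e),\lam)$ of them, chosen uniformly and independently. By Chernoff's inequality, we may assume that the complement of each $G_i$ has codegrees at most $2cN$. Make $G_1,\dots,G_{\lam-1}$ divisible using Lemma~\ref{avoid}(a). Let $Y$ be the multigraph of all deleted edges and all edges of $M$ that were never placed. Its codegrees are at most $y:=(C_0+1)cN$, and $Y+G_\lam$ is divisible.

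Take the edges $e$ of $Y$ in turn. For each, choose a point $z\notin e$ such that the other $t-1$ subsets of $e\cup\{z\}$ of size $t-1$ are still in $G_\lam$, and delete these from $G_\lam$. We forbid $z$ if, for some $(t-3)$-set $f\subset e$, it has already been chosen at least $t^2y$ times for edges containing $f$. At most $yN$ edges of $Y$ contain $f$, so fewer than $N/2$ points are forbidden.

If a deleted edge contains a given $(t-2)$-set $S$, then either $S\subset e$ or $S=f\cup\{z\}$ with $f\subset e$. So the rule ensures that only $O(cN)$ edges through $S$ are ever deleted. Hence only $O(cN)$ further points are unavailable, and a choice is always possible. The sets $e\cup\{z\}$ are distinct, since two equal ones would use a common edge of $G_\lam$.

What remains of $G_\lam$ is divisible, and its complement has codegrees $O(cN)$. Apply Lemma~\ref{avoid}(b) to $G_1,\dots,G_\lam$ in turn, letting $F$ consist of all $t$-sets chosen so far. The codegrees of $F$ never exceed $\max_e M(e)\le2cN$.
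\end{proof}

Larger multiplicities can be handled with the classical octahedral trades.

\begin{lemma}\label{dense}
Given $t\ge3$ and $\Delta$, there is $C_1$ such that the following holds whenever $N/3\le d\le N-C_1$. Let $H$ be a $(t-1)$-graph on $N$ points with codegrees at most $\Delta$. Let $M$ be a divisible $(t-1)$-multigraph with $M(e)=0$ for $e\in H$ and $|M(e)-d|\le\Delta$ for $e\notin H$. Then $M=\partial T$ for some $t$-graph $T$.
\end{lemma}

\begin{proof}
We take $C_1$, and hence $N$, to be large. Implied constants depend on $t$ and $\Delta$, and $c$ is as in Lemma~\ref{sparse}. Let $A$ consist of the $t$-sets that contain no edge of $H$. Each $(t-1)$-set outside $H$ lies in $N-O(1)$ members of $A$.

{\sc Case 1}: $N-d\le cN/2$. The multigraph $\partial A-M$ is divisible, vanishes on $H$, and has multiplicities $N-d+O(1)$ elsewhere. It satisfies the hypotheses of Lemma~\ref{sparse} with $\lam=N-d+\Delta$, because the first sum is $O(N)$, the second is zero, and $\lam\ge C_1$. So it equals $\partial T'$ for some $T'\subseteq A$, and we take $T=A\setminus T'$.

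{\sc Case 2}: $N-d>cN/2$. Put $p=(d-N^{2/3})/N$, so that $1/4\le p\le1-c/2$. Let $B$ contain each member of $A$ independently with probability $p$.

A \emph{switch} at $e=\{a_1,\dots,a_t\}\in A$ is given by distinct points $a_1',\dots,a_t'\notin e$. It consists of the $2^t$ sets of size $t$ which contain one of $a_i,a_i'$ for each $i$. Call such a set even or odd according to its number of primed points. The even sets and the odd sets cover the same $(t-1)$-sets, once each. The switch is \emph{good} if its even sets other than $e$ lie in $B$ and its odd sets lie in $A\setminus B$.

All but $O(N^{t-1})$ switches at $e$ lie within $A$. So the expected number of good ones is at least $2\eta N^t$, where $\eta>0$ depends only on $t$. For $i<t$, there are $O(N^{t-i})$ sets of size $t$ meeting $e$ in $i$ points, and each belongs to $O(N^i)$ switches at $e$. The sum of the squares of these numbers of switches is $O(N^{2t-1})$. By the bounded differences inequality and Chernoff's inequality, we can therefore fix $B$ so that
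\begin{itemize}
\item every $e\in A$ has at least $\eta N^t$ good switches, and
\item outside $H$, the multiplicities of $M-\partial B$ are within $N^{3/5}$ of $N^{2/3}$.
\end{itemize}
Lemma~\ref{sparse}, with $\lam=\lceil N^{2/3}+N^{3/5}\rceil$, gives $T'\subseteq A$ with $\partial T'=M-\partial B$.

It remains to make $B$ disjoint from $T'$. For $i<t$, a given $t$-set meets $O(\lam N^{t-1-i})$ members of $T'$ in exactly $i$ points. This has two consequences. First, only $O(\lam N^{t-1})$ switches at $e\in T'$ contain a second member of $T'$, and we discard these. Second, each $t$-set outside $T'$ belongs to only $O(\lam N^{t-1})$ switches at members of $T'$. Since $\lam=o(N)$, Haxell's theorem provides pairwise disjoint good switches, one at each $e\in B\cap T'$. Replace their even sets in $B$ by their odd sets. The resulting $t$-graph $B'$ is disjoint from $T'$ and has $\partial B'=\partial B$, so we take $T=B'\cup T'$.
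\end{proof}

\section{Local leaves}\label{local}

In this section $k>t\ge2$ are arbitrary. Put $q_i=\binom{k-i}{t-i}$. The conditions (\ref{adm}) depend only on $n$ modulo $k!$, and we fix a class. If $q_i$ divides $\binom{n-i}{t-i}$ for all $i<t$, then the leave can be empty for large $n$. Otherwise, let $j$ be the largest $i<t$ for which $q_i\nmid\binom{n-i}{t-i}$.

For a $t$-graph $\Lambda$, let $\sh\Lambda$ be the $j$-graph formed by the $j$-sets of positive degree. A nonempty $t$-graph $\Lambda$, on any finite set of points, is a \emph{local leave} if (\ref{adm}) holds for every $S$ of positive degree with $j\le|S|<t$. Nothing is required of smaller sets. Define
\[
\gamma=\inf\left\{\frac{|\Lambda|}{|\sh\Lambda|}:\Lambda\text{ is a local leave}\right\}.
\]
Since $|\sh\Lambda|\le\binom tj|\Lambda|$, we have $\gamma>0$. The following proof fills the blocks of a $j$-wise balanced design, in the manner of Wilson's closure arguments \cite{Wilson}.

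\begin{thm}\label{general}
As $n\to\infty$ in the given class,
\[
D(n,k,t)=\left(\binom nt-(\gamma+o(1))\binom nj\right)\Big/\binom kt .
\]
\end{thm}

\begin{proof}
A leave on $n$ points is a local leave in which all $j$-sets have positive degree, so it has at least $\gamma\binom nj$ edges. For the converse, let $\Lambda$ be a local leave on the points $1,\dots,f$. If $j=0$, then adding isolated points makes $\Lambda$ admissible, and Lemma~\ref{leave} applies. Assume $j\ge1$.

We first inflate $\Lambda$ by an orthogonal array. Let $R$ be a product of finite fields, each of order at least $f$, such that $k!$ divides $|R|$. Choose $a_1,\dots,a_f\in R$ with invertible differences. For each polynomial $\phi$ over $R$ of degree less than $j$, place a copy of $\Lambda$ on the points $(u,\phi(a_u))$, $1\le u\le f$. For $i\le j$, any $i$ points with distinct first coordinates lie in exactly $|R|^{j-i}$ copies. So the union $\Lambda^*$ is a local leave. Writing $G=\sh\Lambda^*$, we have $|\Lambda^*|/|G|=|\Lambda|/|\sh\Lambda|$. Moreover, each set of size less than $j$ has degree divisible by $k!$ in both $\Lambda^*$ and $G$.

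Choose a finite set $X$ of integers $x\ge t$ in our class such that, for each $i<j$, the greatest common divisor of $\binom{x-i}{j-i}$ over $X$ is the same as over all $x\ge t$ in the class. Fix a large integer $a$. Let $\mathcal K$ consist of the disjoint unions of a complete $j$-graph on $x\in X$ points with $a$ or $a+1$ copies of $G$. For $0\le i<j$ and $x\in X$, the number $\gcd\{g_i(F):F\in\mathcal K\}$ divides $\binom{x-i}{j-i}$; for $i=0$ this uses both $a$ and $a+1$. By Lemma~\ref{designs}(a), for large $n$ the $j$-sets of an $n$-set can be partitioned into copies of $G$ and at most $\binom nj/a$ cliques with orders in $X$.

Place a copy of $\Lambda^*$ on each copy of $G$, and a complete $t$-graph on each clique. Let $L$ be the union. A set of size at least $j$ has positive degree in at most one of these pieces, and a $j$-set in exactly one. Hence the pieces are edge-disjoint, $L$ has bounded codegrees, and (\ref{adm}) holds for $i\ge j$.

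Now let $|S|=i<j$, and put $m=\binom{t-i}{j-i}$. The number $mq_i$ divides $k!/(t-j)!$, so $\binom{x-j}{t-j}\equiv\binom{n-j}{t-j}\pmod{mq_i}$ for $x\in X$. In the following sums $B$ runs over the cliques containing $S$. The copies of $\Lambda^*$ and $G$ contribute nothing modulo $mq_i$, so
\begin{align*}
m\deg_L(S)&\equiv\sum_B m\binom{|B|-i}{t-i}=\sum_B\binom{|B|-i}{j-i}\binom{|B|-j}{t-j}\\
&\equiv\binom{n-i}{j-i}\binom{n-j}{t-j}=m\binom{n-i}{t-i}\pmod{mq_i}.
\end{align*}
Thus $L$ is admissible, and it is a leave by Lemma~\ref{leave}. Finally,
\[
|L|\le\left(\frac{|\Lambda|}{|\sh\Lambda|}+\frac1a\binom{\max X}{t}\right)\binom nj ,
\]
where $\Lambda$ and $a$ were arbitrary.
\end{proof}

We can evaluate $\gamma$ in most classes.

\begin{prop}\label{gamma}
Put $d=k-t+1$.

\textup{(a)} If $j=t-1$, then $\gamma=r/t$, where $r$ is the least residue of $n-t+1$ modulo $d$.

\textup{(b)} If $j=t-2$, let $\rho$ be the least residue of $(n-t+2)(n-t+1)/d$ modulo $d+1$, and put $v=d+1+\rho$. Then $\gamma\ge\frac{dv}{t(t-1)}$. Equality holds whenever $\rho$ exceeds a constant depending only on $t$.
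\end{prop}

\begin{proof}
(a) Nonzero codegrees in a local leave are at least $r$, so $\gamma\ge r/t$. Lemma~\ref{designs}(b) gives equality.

(b) Here $1\le\rho\le d$, and $dv$ is even. In a local leave, the link of a $(t-2)$-set of positive degree is a nonempty graph whose degrees are multiples of $d$. It has at least $d+1$ non-isolated vertices, so it has $dw/2$ edges for some integer $w\ge d+1$. By (\ref{adm}), $w\equiv\rho\pmod{d+1}$, and so $w\ge v$. This gives the lower bound.

For $t=2$, a $d$-regular graph on $v$ vertices gives equality. Let $t\ge3$ and let $\rho$ be large. Choose $N=v+t-2+h$ with $1\le h\le t!$ and $N\equiv t-3\pmod{t!}$. By Lemma~\ref{designs}(b), there is a $(t-1)$-graph $H$ on $N$ points with all codegrees $h$. Let $M$ be $d$ times its complement. In $M$, a $(t-2)$-set has degree $dv$, which is even. An $i$-set with $i\le t-3$ has degree
\[
\frac{dv}{t-1-i}\binom{N-i}{t-2-i}=(t-i)\,dv\,\frac{(N-i)\cdots(N-t+3)}{(t-i)!},
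\]
which is a multiple of $t-i$. Lemma~\ref{dense} gives $M=\partial\Lambda$, and $\Lambda$ is a local leave attaining the bound.
\end{proof}

\begin{ex}
Equality also holds in (b) whenever $g=\rho+1$ divides $v$. Take $v/g+t-2$ groups of size $g$, and let $\Lambda$ consist of all $t$-sets meeting each group at most once. If $k=t+1$ or $k=t+2$, the only possible values of $(\rho,v)$ are $(1,4)$ and $(2,6)$, respectively. So for these block sizes $\gamma$ is known whenever $j\ge t-2$.
\end{ex}

\section{Regular leaves}\label{regular}

From now on $t=3$, and we use the notation (\ref{params}). Until Section~\ref{other} we assume $r=0$.

A \emph{$d$-system} is a $3$-graph whose codegrees are all multiples of $d$. The \emph{weight} of a point $x$ is
\[
w(x)=\frac2d\deg(x)=\sum_{y\ne x}\frac{\deg(xy)}{d}.
\]
As in the proof of Proposition~\ref{gamma}, a nonzero weight is at least $d+1$. Put $(v,J')=(0,J)$ if $\rho=0$, and $(v,J')=(d+1+\rho,J-1)$ if $\rho>0$. In both cases
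\[
(n-1)(n-2)/d=(k-1)J'+v,
\]
so $dv$ is even. If all weights of a $d$-system $L$ are congruent to $\rho$ modulo $k-1$, then $w(x)=v+(k-1)z_x$ for integers $z_x\ge0$. We call $z(L)=\sum_xz_x$ the \emph{excess} of $L$. If $L$ has $n$ points, then $6|L|=d\sum_x w(x)$ gives
\begin{equation}\label{blocks}
k\,b(L)=nJ'-z(L).
\end{equation}
So the admissible $3$-graphs are the $d$-systems on $n$ points with all weights congruent to $\rho$ modulo $k-1$ and with $z(L)\equiv nJ'\pmod k$. We wish to minimize the excess.

A $d$-system with all weights equal to $v$ is denoted by R$(d,v)$. A simple GDD of type $g^u$ and index $d$ is an R$(d,g(u-1))$, and such designs are the ingredients used in \cite{JPF}. They do not suffice when $v\equiv1\pmod6$, and there we use the following construction.

\begin{lemma}\label{double}
Let $d$ be even, and let $\Gamma$ be an $(m-3)$-regular graph on $m$ points. Let $\mathcal T$ be a multiset of triangles of $\Gamma$, each used at most twice. Suppose that each edge $e$ lies in $d-a(e)$ members of $\mathcal T$, where $a(e)\in\{0,1,2\}$, and that $\sum_{e\ni x}a(e)=d$ for every point $x$. Then there is an R$(d,2m-5)$ on $2m$ points.
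\end{lemma}

\begin{proof}
The edges with $a(e)=1$ form a graph with even degrees; give it an Eulerian orientation. Replace each edge with $a(e)=2$ by two opposite arcs. Every point now has outdegree $d/2$.

We work on $V(\Gamma)\times\Z_2$. Above a triangle used once, take the four triples whose second coordinates sum to zero. Above a triangle used twice, take all eight triples. For each arc $x\to y$, take the two triples $\{(x,0),(x,1),(y,i)\}$, $i\in\Z_2$. Each pair above an edge of $\Gamma$, and each pair $\{(x,0),(x,1)\}$, lies in $d$ triples. Other pairs lie in none. So all weights equal $2(m-3)+1$.
\end{proof}

For $3\mid m$, let $\Gamma_m$ be the complete multipartite graph with $m/3$ parts of size three.

\begin{lemma}\label{cyclic}
Let $m\ge15$ be a multiple of three, and let $2\le h\le m-8$. Then some set of triangles of $\Gamma_m$ covers every point exactly $h$ times and every edge at most twice.
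\end{lemma}

\begin{proof}
Take the parts to be the cosets of the subgroup of order three in $\Z_m$. Write $m=6s+3$ or $m=6s+6$, and take $a_i,b_i$ from Lemma~\ref{rosa}. For $1\le i\le s$, put
\[
(\alpha_i,\beta_i)=(i,\,s+a_i)\qquad\text{or}\qquad(\alpha_i,\beta_i)=(i,\,3s+3-b_i),
\]
respectively. The $6s$ residues $\pm\alpha_i,\pm\beta_i,\pm(\alpha_i+\beta_i)$ are distinct and avoid the subgroup. So the triangles $\{0,\alpha_i,\alpha_i+\beta_i\}$ and their reflections $\{0,\beta_i,\alpha_i+\beta_i\}$ generate $2s$ distinct orbits under translation. Together these cover each edge at most twice, and each orbit covers every point three times.

The triangle $B=\{0,1,1+\beta_1\}$ meets at least two classes modulo three. Hence, for a suitable $c$, the triangles $B$ and $c-B$ together meet each class modulo three twice. Their translates by multiples of three cover every point twice. The remaining triangles of their two orbits cover every point four times. Adding whole orbits to one of these two families, or to the empty family, gives every $h$ with $2\le h\le6s-2$. Finally, $m-8\le6s-2$.
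\end{proof}

\begin{prop}\label{Rdv}
Let $d+2\le v\le2d+1$ with $dv$ even. Unless $v=d+3$ and $d\equiv4\pmod6$, there is an R$(d,v)$ on at most $v+5$ points.
\end{prop}

\begin{proof}
If $3\mid dv(v+1)$, use a simple GDD of type $1^{v+1}$ and index $d$. So assume $v\equiv1\pmod3$ and $3\nmid d$. If $v$ is even, use type $2^{(v+2)/2}$. Otherwise $v\equiv1\pmod6$ and $d$ is even. The value $v-d=3$ is excluded by hypothesis, and $v-d=7$ would give $3\mid d$. So $v-d$ is $5$, $9$ or at least $11$. We apply Lemma~\ref{double} with $m=(v+5)/2$, a multiple of three. The condition $v\le2d+1$ says that $d\ge m-3$.

{\sc Case 1}: $v-d=5$. Here $d=2m-10$ and $m\ge9$. Let $\Gamma$ be the complement of an $m$-cycle, and use all its triangles twice. An edge joining points at distance two on the cycle lies in $m-5$ triangles, so it has $a(e)=0$. The other $m-5$ edges at each point lie in $m-6$ triangles, so they have $a(e)=2$.

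{\sc Case 2}: $v-d=9$. Here $d=2m-14$ and $m\ge12$. We use a form of Bose's construction. Let $(Q,\circ)$ be an idempotent latin square of order $m/3$ with two disjoint transversals avoiding the diagonal. Take $\Gamma=\Gamma_m$ on $Q\times\Z_3$, with parts $\{x\}\times\Z_3$. List the triangles
\[
\{(x,i),(y,i),(x\circ y,l)\}
\]
for all ordered pairs $x\ne y$ and $i\ne l$. Each triangle occurs at most twice, and each edge is covered four times. Delete the entries for which $l=1$ and $(x,y)$ is in one of the two transversals. Each point loses four entries. Each edge loses at most two, since the deleted entries covering it all have the same value of $i$.

Let $\mathcal T$ be obtained by subtracting the remaining list from two copies of all triangles of $\Gamma$. An edge that lost $f$ entries lies in $2(m-6)-4+f=d-(2-f)$ members of $\mathcal T$. The sum of $2-f$ over the edges at a point is $2(m-3)-8=d$.

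{\sc Case 3}: $v-d\ge11$. Here $m-3\le d\le2m-16$, so $m\ge15$. Take all triangles of $\Gamma=\Gamma_m$, together with a simple GDD of type $3^{m/3}$ and index $d-m+6$ from Lemma~\ref{gdd}. Every edge is covered $d$ times. To obtain $\mathcal T$, remove one copy of each triangle given by Lemma~\ref{cyclic} with $h=d/2$.
\end{proof}

\section{The exceptional classes}\label{exceptional}

The case left out of Proposition~\ref{Rdv} is the exceptional one. When $6\mid k$ and $r=0$, the condition $\rho=2$ is equivalent to $(2n-3)^2\equiv-7\pmod{k-1}$. This has no solution for $k=6$. It has solutions whenever $k-1$ is a prime congruent to $11$, $23$ or $29$ modulo $42$. Throughout this section, $d\equiv4\pmod6$, $d\ge10$ and $v=d+3$.

\begin{lemma}\label{pair}
There is a $d$-system on $2(d+3)$ points in which two points have weight $2d+4$ and the others have weight $d+3$. Its excess is two.
\end{lemma}

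\begin{proof}
On a set $X$ of $k=d+2$ points, take a simple GDD of type $2^{k/2}$ and index $d-4$, and add all triples of $X$ that contain a group. Take new points $p,q$, and add the triples $pxy$ and $qxy$ for all $x,y\in X$ in different groups. Every pair other than $pq$ has codegree $d$. So the points of $X$ have weight $d+3$, while $p$ and $q$ have weight $d+2$. Now take two copies which share only $p$ and $q$.
\end{proof}

We show that this ratio of excess to points cannot be lowered. Let $L$ be any $d$-system with weights $d+3+(d+1)z_x$, where $z_x\ge0$. Call $x$ \emph{tight} if $z_x=0$ and \emph{loose} otherwise. Two points are \emph{neighbours} if they lie in a common triple. We write $N(x)$ for the set of neighbours of $x$, and $N[x]=N(x)\cup\{x\}$.

If some pair through $x$ has codegree at least $2d$, then $w(x)\ge2d+2$. So a tight point has exactly $d+3$ neighbours and lies in $d$ triples with each of them. A \emph{cluster} is a component $K$ of the neighbour graph on the tight points. Its \emph{border} is the set of loose points with a neighbour in $K$. Let $e(K)$ be the number of neighbouring pairs with one point in $K$ and the other in the border.

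\begin{lemma}\label{clusters}
Every cluster $K$ is of one of the following types:
\begin{itemize}
\item[(i)] $e(K)\ge2|K|$;
\item[(ii)] the border is a single point, and $e(K)=|K|=d+5$;
\item[(iii)] the border consists of two neighbouring points, each with at least $d+2$ neighbours in $K$, and $2|K|-2\le e(K)<2|K|$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that (i) fails. Then some $x\in K$ has at most one loose neighbour. Let $Y$ be its set of tight neighbours, and let $Z$ be the set of points outside $N[x]$ with a neighbour in $Y$. Let $B$ be the union of $K$ and its border. We first show that $B=N[x]\cup Z$ and $|Z|\le2$.

Each $y\in Y$ has at least $d$ neighbours in $N(x)$, and hence at most two outside $N[x]$. Let $z\in Z$ be a neighbour of $y$. None of the $d$ points forming triples with $yz$ equals $x$, so at least $d-1$ of them lie in $N(x)$. Counting $y$ too, we see that $z$ has at least $d$ neighbours in $N(x)$, and at least $d-1$ in $Y$. Therefore $(d-1)|Z|\le2(d+3)$, and $|Z|\le2$ since $d\ge10$. If $z\in Z$ is tight, it has at most four neighbours outside $Y$. So, for any neighbour $u$ of $z$, some triple through $zu$ has its third point in $Y$, and $u\in N[x]\cup Z$. It follows that $B=N[x]\cup Z$.

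Write $|B|=d+4+s$, where $s\le2$, and let the border have $\beta$ points. Then $\beta\le3$, and each point of $K$ has exactly $s$ non-neighbours among the other points of $B$. All triples meeting $K$ lie in $B$. By considering those through a border point and one of its neighbours in $K$, we see that every border point has at least $d+2-\beta$ neighbours in $K$. If $\beta=3$, then $e(K)\ge3(d-1)\ge2(d+3)\ge2|K|$, contrary to assumption. So $\beta\le2$.

Let $c$ be the number of triples with one point in $K$ and two in the border. The number of neighbouring pairs that meet $K$ is $E=\frac12((d+3)|K|+e(K))$. The number of triples that meet $K$ is $\frac13(dE+c)$. As both are integers,
\begin{equation}\label{mod6}
|K|+e(K)\equiv0\pmod2\qquad\text{and}\qquad|K|+e(K)\equiv c\pmod3 .
\end{equation}

{\sc Case 1}: $\beta\le1$. Here $c=0$, so $6$ divides $|K|+e(K)$. If $\beta=0$, this sum is $d+4+s\equiv2+s\pmod6$, which is impossible. If $\beta=1$, then $|K|=d+3+s$ and $d+1\le e(K)\le|K|$. For $s=0$ we have $e(K)=|K|$, and the sum is $2d+6\equiv2\pmod6$. For $s\ge1$, the sum lies between $2d+5$ and $2d+6+2s$. It must therefore equal $2d+10$, which gives type (ii).

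{\sc Case 2}: $\beta=2$. Let the border be $\{p,q\}$, so that $|K|=d+2+s$. Let $H$ be the graph on $B$ formed by the non-neighbouring pairs other than $pq$. Put $P=N_H(p)$ and $Q=N_H(q)$. Then $e(K)=2|K|-|P|-|Q|$, so $|P|+|Q|>0$ and $s\ge1$. By (\ref{mod6}),
\begin{equation}\label{PQ}
|P|+|Q|\equiv s\pmod2\qquad\text{and}\qquad c\equiv-|P|-|Q|\pmod3 .
\end{equation}
Call a $3$-subset of $B$ \emph{missing} if it contains no edge of $H$ but is not in $L$. A pair $uy\subset B$ with $uy\notin H$ and $uy\ne pq$ has codegree $d$. So the number of missing triples through it is
\begin{equation}\label{missing}
s+2-|N_H(u)\cup N_H(y)| .
\end{equation}
We have $|K\setminus P|\ge d$, so $|P|\le4$. Each point of $P$ has at most one $H$-neighbour besides $p$. Hence some $y\in K\setminus P$ has no $H$-neighbour in $P$, and (\ref{missing}) for the pair $py$ gives $|P|\le2$. Likewise $|Q|\le2$. We claim that $|P|+|Q|=s$. By (\ref{PQ}) and symmetry, there are two possibilities to exclude.

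Suppose first that $s=1$, $|P|=2$ and $|Q|=1$. Then $P$ and $Q$ are disjoint, and (\ref{missing}) vanishes for each pair $py$ with $y\in K\setminus P$. So $pqy\in L$ for all $y\in K\setminus(P\cup Q)$, and $c=d\equiv1\pmod3$. This contradicts (\ref{PQ}).

Suppose next that $s=|P|=|Q|=2$. Then $H$ is $2$-regular, and (\ref{missing}) is the number of common $H$-neighbours of $u$ and $y$. Thus every pair at distance two in $H$, except possibly $pq$, lies in a missing triple. Conversely, every pair in a missing triple, except possibly $pq$, is at distance two. In particular each missing triple lies within one cycle of $H$. Since $|B|=d+6\equiv1\pmod3$, some cycle has length $l$ not divisible by three. If $l$ is $4$ or $5$, this cycle has at least two pairs at distance two but no independent triple, a contradiction. If $l\ge7$, it has no three points pairwise at distance two. Its missing triples then have the form $pqy$, with $y$ at distance two from both $p$ and $q$. There are at most two of these. They cover at most four pairs besides $pq$, while at least $l-1\ge6$ must be covered. This proves the claim.

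Now $|P|+|Q|=s\in\{1,2\}$. By (\ref{PQ}), $c\ne0$, so $p$ and $q$ are neighbours. Each has at least $|K|-s=d+2$ neighbours in $K$, and $K$ has type (iii).
\end{proof}

\begin{prop}\label{lower}
The number of points of $L$ is at most $(d+3)z(L)$.
\end{prop}

\begin{proof}
Let $p$ be a border point of a cluster $K$, with $e$ neighbours in $K$. We let $K$ send to $p$ a charge of $e/2$, $e$ or $(e+1)/2$, according as $K$ has type (i), (ii) or (iii). By Lemma~\ref{clusters}, each cluster sends at least $|K|$ in total. So it is enough to show that each loose point $p$ receives at most $(d+3)z_p-1$.

Suppose that $p$ borders $h$ clusters of type (ii) and $g$ of type (iii). Put $i=z_p-h$ and
\[
R=w(p)-h(d+5)=d+3+(d+1)i-4h .
\]
The clusters of type (ii) are unions of components of the link of $p$. The rest of the link is a graph with $dR/2$ edges whose degrees are multiples of $d$. Hence $R=0$ or $R\ge d+1$. If $i\le0$, then $h\ge1$ and $R\le d-1$, so $R=0$. But $4h=d+3+(d+1)i$ is impossible, since the right side is odd for $i=0$, equals $2$ for $i=-1$, and is negative for $i\le-2$. Thus $i\ge1$.

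If $g=0$, the charge from clusters of types (i) and (iii) is at most $R/2$. If $g\ge1$, then $p$ has a loose neighbour, and so has at most $R-1$ neighbours in these clusters. In that case
\[
g(d+2)\le R-1<(i+1)(d+2),
\]
so $g\le i$, and the charge is at most $(R-1+g)/2$. In both cases it is at most $(R+i-1)/2$. The total charge received by $p$ is therefore at most
\[
h(d+5)+\frac{R+i-1}{2}=(d+3)z_p-1-\frac{(d+4)(i-1)}{2}\le(d+3)z_p-1. \qedhere
\]
\end{proof}

\section{The constant term}\label{constant}

We still assume $r=0$. Put $\theta=1/(k+1)$ in the exceptional case and $\theta=0$ otherwise, so that $U(n,k)=\lfloor(nJ'-\theta n)/k\rfloor$. By Proposition~\ref{lower}, every leave has excess at least $\theta n$. Hence (\ref{blocks}) gives
\begin{equation}\label{upper}
D(n,k,3)\le U(n,k).
\end{equation}
We also have a $d$-system $\Pi$ on $\pi\le2k+2$ points, with weights congruent to $\rho$ modulo $k-1$ and with excess exactly $\theta\pi$. It is an isolated point if $\rho=0$, and otherwise comes from Proposition~\ref{Rdv} or Lemma~\ref{pair}.

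Call an integer $W$ \emph{feasible} if $2\mid W$ and $3\mid dW$. The feasible integers form a group containing $6\Z$, and the total weight of any $d$-system is feasible. Moreover, if $z=nJ'-kb$ for an integer $b$, then
\begin{equation}\label{feasible}
nv+(k-1)z=\frac{n(n-1)(n-2)}{d}-k(k-1)b\quad\text{is feasible.}
\end{equation}

\begin{prop}\label{absolute}
There is an absolute constant $C_2$ such that, if $r=0$ and $n$ is large in terms of $k$, then $D(n,k,3)\ge U(n,k)-C_2$.
\end{prop}

\begin{proof}
Let $K\ge12$ be a large absolute constant. Choose integers $N\equiv n\pmod\pi$ and $w\equiv\rho\pmod{k-1}$ with
\[
Kk\le N<(K+3)k\qquad\text{and}\qquad N-3k<w\le N-2k .
\]
Cover $n-N$ points with disjoint copies of $\Pi$. Of the other $N$ points, $y$ are to have weight $w+k-1$ and the rest weight $w$. We choose $0\le y<k$ so that the total excess is congruent to $nJ'$ modulo $k$. By (\ref{feasible}), the sum of these $N$ weights is feasible.

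There is a graph $G$ with these $N$ weights as its degrees. Indeed, the degrees required of its complement lie between $k$ and $3k$ and have even sum, so the Erd\H{o}s--Gallai conditions hold since $N\ge12k$. The multigraph $dG$ is divisible. For large $K$ it satisfies the hypotheses of Lemma~\ref{sparse} with $\lam=d$, which gives a $d$-system with the required weights.

We now have an admissible $3$-graph $L$ with bounded codegrees and
\[
z(L)\le\theta n+N^2/(k-1)\le\theta n+2(K+3)^2k .
\]
Apply Lemma~\ref{leave} and (\ref{blocks}).
\end{proof}

\begin{prop}\label{periodic}
For fixed $k$, the difference $U(n,k)-D(n,k,3)$ is eventually periodic on the integers $n$ with $r=0$.
\end{prop}

\begin{proof}
Fix $\rho$, and hence $\Pi$. Put $\delta(n)=(nJ'-\theta n)/k-D(n,k,3)$. This is a nonnegative multiple of $1/(k(k+1))$, so it attains a minimum on each class modulo $k!\,\pi$, say at $n$. Let $L$ be a smallest leave on $n$ points, so that $k\delta(n)=z(L)-\theta n$.

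Add $k!\,m$ disjoint copies of $\Pi$ to $L$. The result is admissible on $n+k!\,m\pi$ points, since the numbers of points and triples both change by multiples of $k!$. Its codegrees are bounded independently of $m$, so it is a leave for all large $m$. Hence $\delta(n+k!\,m\pi)\le\delta(n)$ for large $m$, and equality holds by minimality. Finally, $U(n,k)-D(n,k,3)=\lfloor\delta(n)\rfloor$.
\end{proof}

For large $\rho$ we can raise the excess in steps of one, by merging two points whose weights add up to $v+d+1$.

\begin{lemma}\label{stubs}
There is an absolute constant $C_3\ge50$ such that the following holds when $\rho\ge C_3$. Let $v<N\le v+12$, $0\le y\le6$ and $d+20\le a\le v-20$. Suppose that $da$ is even and $Nv+ya$ is feasible. Then there is a $d$-system $S(N,y,a)$ consisting of $N$ points of weight $v$ and $y$ points of weight $a$.
\end{lemma}

\begin{proof}
Take disjoint sets $A=\Z_a$ and $A'=\Z_{N-a}$, each of size at least $20$. We first construct a graph $H$ with degree $N-1-v+y$ on $A$ and degree $N-1-v$ on $A'$. These degrees are at most $17$, and their sum $N(N-1)-Nv+ya$ is even. On a part requiring degree $h$, use the circulant with differences $2,\dots,\lfloor h/2\rfloor+1$. List $A$ and then $A'$ in their natural orders. The points that still need an edge form an interval of even length, and we match them consecutively.

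The edges of $H$ inside $A$ have differences at most $9$. Since $a\ge d+20$ and $da$ is even, there is a $d$-regular circulant $\Gamma$ on $A$ disjoint from $H$. Define $M$ on $A\cup A'$ to have multiplicity $0$ on $H$, multiplicity $d-y$ on $\Gamma$, and multiplicity $d$ elsewhere. Its degrees are $d(v-2y)$ on $A$ and $dv$ on $A'$. These are even, and their sum $d(Nv-2ya)$ is a multiple of three. So $M$ is divisible. Also $N/3\le d\le N-\rho$, so Lemma~\ref{dense} gives $M=\partial T$. Add to $T$ a set of $y$ new points, each with link $\Gamma$.
\end{proof}

\begin{prop}\label{exact}
If $r=0$, $\rho\ge C_3$ and $n$ is large in terms of $k$, then $D(n,k,3)=U(n,k)$.
\end{prop}

\begin{proof}
Let $z$ be the least residue of $nJ'$ modulo $k$. Choose a multiple $a$ of six with $d+21\le a\le d+26$, and put $a'=v+d+1-a$. Both $a$ and $a'$ are in the range allowed by Lemma~\ref{stubs}, and $da'$ is even. By (\ref{feasible}), the number
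\[
(n-z)v+za'=nv+(k-1)z-za
\]
is feasible. Let $N_0$ and $N_0+6$ be the multiples of six in $(v,v+12]$. Choose $N_1\equiv n-z\pmod6$ in the same interval, and write $z=6m+y$ with $0\le y\le5$.

Take disjoint systems as follows: $z$ copies of $S(N_0,1,a)$, $m$ copies of $S(N_0,6,a')$, and one copy of $S(N_1,y,a')$. Since $n$ is large, we can add copies of $S(N_0,0,a)$ and $S(N_0+6,0,a)$ so that there are exactly $n-z$ points of weight $v$. Now identify the $z$ points of weight $a$, one-to-one, with the $z$ points of weight $a'$. Any two of the systems share at most one point. Their union is a $d$-system on $n$ points with bounded codegrees and excess $z$. It is a leave by Lemma~\ref{leave}, and the packing has $U(n,k)$ blocks by (\ref{blocks}).
\end{proof}

\section{Other congruence classes}\label{other}

\subsection{Leaves meeting every pair}

The packing number for $r>0$ was determined in \cite{JPF}. We include a short proof so that all cases of (\ref{U}) are covered here.

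\begin{prop}\label{spanning}
If $r>0$ and $n$ is large in terms of $k$, then $D(n,k,3)=U(n,k)$.
\end{prop}

\begin{proof}
The leave $L$ of a packing with $b$ blocks has $\partial L=rK_n+dX$ for a loopless multigraph $X$. If $x$ lies in $J-z_x$ blocks, then its degree in $X$ is $\rho+(k-1)z_x$. So $z_x\ge0$, and $\sum_xz_x=nJ-kb$. When $\rho=0$ this sum cannot be one, since $X$ has no loops. Thus $b\le U$, where $U=U(n,k)$.

Conversely, put $z=nJ-kU$, so that $0\le z\le k+1$. Set $z_x=1$ at $z$ points and $z_x=0$ elsewhere. The numbers $\rho+(k-1)z_x$ have the even sum $n(n-1)\lfloor(n-2)/d\rfloor-k(k-1)U$, and none exceeds the sum of the others. So they are the degrees of a loopless multigraph $X$. In $M=rK_n+dX$, the point $x$ has degree $(n-1)(n-2)-d(k-1)(J-z_x)$, and the degree sum is $n(n-1)(n-2)-k(k-1)dU$. Hence $M$ is divisible, and Lemma~\ref{sparse} with $\lam=r$ gives $M=\partial L$. The same formulas show that $L$ is admissible and $b(L)=U$. Apply Lemma~\ref{leave}.
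\end{proof}

\subsection{Summary}

We can now state the main result.

\begin{thm}\label{main}
There is an absolute constant $C$ with the following property. For each $k\ge4$ there is $n_0(k)$ such that, for $n\ge n_0(k)$,
\[
D(n,k,3)=U(n,k)-\varepsilon(n,k),\qquad 0\le\varepsilon(n,k)\le C,
\]
where $U$ is given by \textup{(\ref{U})} and $\varepsilon$ is periodic in $n$. Moreover, $\varepsilon(n,k)=0$ unless $r=0$ and $\rho<C$. In particular, $D(n,k,3)$ is eventually a quasi-polynomial in $n$.
\end{thm}

\begin{proof}
Take $C=\max(C_2,C_3)$, and combine (\ref{upper}) with Propositions~\ref{absolute}, \ref{periodic}, \ref{exact} and \ref{spanning}.
\end{proof}

\begin{ex}
In the exceptional classes, the theorem reads
\[
D(n,k,3)=\frac{n(n-1)(n-2)}{k(k-1)(k-2)}-\frac{k+3}{k^2-1}\,n+O(1).
\]
The first instance is $k=12$ with $n\equiv52,72\pmod{110}$. By \cite{CY}, $D(n-1,k-1,2)=J-1$ for large exceptional $n$. So the right side of (\ref{johnson}) exceeds the packing number by $n/(k(k+1))+O(1)$. This also shows that the inequality in Proposition~\ref{gamma}(b) can be strict.
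\end{ex}

For block size six, the periodic term vanishes.

\begin{cor}\label{six}
For large $n$,
\[
A(n,8,6)=D(n,6,3)=\left\lfloor\frac n6\left(\left\lfloor\frac{n-1}{5}\left\lfloor\frac{n-2}{4}\right\rfloor\right\rfloor-\eta\right)\right\rfloor,
\]
where $\eta=1$ if $n\equiv10,14,18\pmod{20}$ and $\eta=0$ otherwise.
\end{cor}

\begin{proof}
If $r>0$, use Proposition~\ref{spanning}, noting that $nJ$ is even when $\rho=0$. If $n\equiv2,6\pmod{20}$, the empty leave is admissible. In the other three classes $nJ'\equiv nv\pmod6$, and we need a leave whose excess is the least residue of $nv$ modulo six.

For $n\equiv14\pmod{20}$ we have $v=9$, and the excess must be zero. Use disjoint simple GDDs of index four and types $1^{10}$ and $3^4$. For $n\equiv10,18\pmod{20}$ we have $v=8$, and the excess must be $2i$, where $i$ is the least residue of $n$ modulo three. Use $i$ copies of the $28$-point system from the appendix, together with simple GDDs of index four and types $1^9$ and $4^3$. In each case Lemma~\ref{leave} applies.
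\end{proof}

Table~\ref{status} collects the results for $t=3$. The term $\varepsilon$ cannot be dropped in general. If $r=\rho=0$ and $k\nmid nJ$, then every leave is nonempty and has at least $k$ points of positive weight, so $\varepsilon\ge1$.

\begin{table}[htbp]
\begin{tabular}{|l|l|c|}
\hline
class & main part of the leave & $\varepsilon(n,k)$\\
\hline
$r>0$ & codegrees equal to $r$ & $0$\\
$r=0$, $\rho\ge C$ & copies of R$(d,v)$ & $0$\\
$r=0$, $0<\rho<C$, not exceptional & copies of R$(d,v)$ & at most $C$\\
exceptional & the system of Lemma~\ref{pair} & at most $C$\\
$r=0$, $\rho=0$ & isolated points & at most $C$\\
\hline
\end{tabular}
\medskip
\caption{Packings of triples for large $n$}\label{status}
\end{table}

We have not evaluated $\varepsilon$ for general $k$ in the last three rows, and we give no numerical values for $C$ or $n_0(k)$. For $t\ge4$, we do not know whether the infimum defining $\gamma$ is always attained, or whether $D(n,k,t)$ is always eventually a quasi-polynomial.

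\section*{Appendix: A small example}

We give the $4$-system used in Corollary~\ref{six}. Take the ten points $\infty$, $b_i$ and $(i,x)$, where $i\in\Z_3$ and $x\in\Z_2$. The triples are:
\begin{itemize}
\item $\{(0,x),(1,y),(2,x+y)\}$ for $x,y\in\Z_2$;
\item $\{b_i,b_{i+1},(l,x)\}$ for $l\in\{i,i+1\}$ and $x\in\Z_2$;
\item each pair $\{(i,x),(i+1,y)\}$ together with each of three points, namely $\infty$, $b_{i+2}$, and either $b_i$ (if $x=y$) or $b_{i+1}$ (if $x\ne y$).
\end{itemize}
The pairs $\{\infty,b_i\}$ and $\{(i,0),(i,1)\}$ have codegree zero, and all other pairs have codegree four. So $\infty$ has weight $6$ and the other nine points have weight $8$. Three copies sharing only $\infty$ form a $4$-system on $28$ points with one point of weight $18$ and all others of weight $8$. Its excess is two.

\end{document}
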